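\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cyc}{\langle g\rangle}
\DeclareMathOperator{\diam}{diam}

\title[Axial elements and height functions]{A short proof of the Bader--Sisto characterisation of acylindrical hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Sisto showed that the generalised loxodromic elements of a finitely generated group can be recognised from actions on bare sets. We give a short proof of their theorem. Instead of invoking the theory of projection complexes, we build an acylindrical action on a quasi-tree directly from one real-valued function on the group.
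\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the main theorem of \cite{BS}, which detects acylindrical hyperbolicity through actions that preserve no structure at all.

Let $G$ act on a non-empty set $X$, let $g\in G$, and let $D$ be a fundamental domain for $\cyc$, so that the translates of $D$ under $\cyc$ partition $X$. Call a subset of $X$ \emph{bounded} if finitely many of these translates cover it. Call $t\in G$ \emph{tame} if $tB$ is bounded whenever $B$ is, and \emph{wild} otherwise. Following \cite{BS}, $(g,D)$ is an \emph{axial pair} if two axioms hold.
\begin{description}
\item[Axiom 1] Only finitely many tame elements $t$ satisfy $tD\cap D\neq\emptyset$.
\item[Axiom 2] Each $h\in G$ admits a bounded set $B_h$ such that, whenever $w$ is wild and $hwD$ is unbounded, $X=wB_h\cup g^nB_h$ for some $n\in\Z$.
\end{description}
If such a $D$ exists, $g$ is \emph{axial} for the action. An element is \emph{generalised loxodromic} if it is loxodromic in some acylindrical action of $G$ on a geodesic hyperbolic space. A probability measure on $G$ is \emph{admissible} if its support generates $G$ as a semigroup.

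\begin{theorem}[Bader--Sisto]\label{thm:main}
For an element $g$ of a finitely generated group $G$ that is not virtually cyclic, the following conditions are equivalent.
\begin{enumerate}
\item $g$ is generalised loxodromic.
\item $g$ is axial for some $G$-set.
\item $g$ is axial for the left regular action of $G$.
\item For some (equivalently, every) admissible measure, $g$ is axial for an invariant conull subset of the Furstenberg--Poisson boundary, with a measurable fundamental domain.
\end{enumerate}
\end{theorem}

Such a group is acylindrically hyperbolic exactly when it has a generalised loxodromic element \cite{Osin}. This gives the following.

\begin{cor}
A group $G$ as above is acylindrically hyperbolic if and only if one of its elements satisfies one of the conditions \textup{(2)}, \textup{(3)}, \textup{(4)}.
\end{cor}

\begin{remark}
The word ``wild'' is missing from Axiom 2 as printed in \cite{BS}, but it is needed. Without it, if some $hD$ were unbounded, the choice $w=1$ would make $X$ bounded. So every element would be tame, and Axiom 1 would force $G$ to be virtually cyclic. The version above is the one verified in \cite[Proposition 3.2]{BS}. Adding the word weakens the axiom, so our proof of $(2)\Rightarrow(1)$ covers both readings.
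\end{remark}

In \cite{BS}, the implication $(2)\Rightarrow(1)$ is proved by checking the projection axioms in a sequence of eleven lemmas, and then applying the construction of Bestvina--Bromberg--Fujiwara \cite{BBF} and the acylindricity theorem of \cite{BBFS}. Here it takes four lemmas and a counting argument. The only fact quoted is that an infinite virtually cyclic group acts properly on a line. The main new step is Lemma \ref{lem:sharp}, where a short induction turns the Behrstock inequality \cite{Be} into an exact equality. It replaces the two successive perturbations and the forcing sequences of \cite[Section 4]{BBFS}, and needs no finiteness axiom. Finiteness, hyperbolicity and acylindricity then all come from counting the elements that detect an edge.

Several ideas are borrowed. The subgroup of tame elements, and the idea of locating a wild element by the translates of $D$ that it makes unbounded, come from \cite{BS}. Our graph is a variant of the quasi-tree of metric spaces of \cite{BBF}. The usefulness of an exact Behrstock inequality is the insight of \cite{BBFS}. Lemmas \ref{lem:four} and \ref{lem:detect} adapt the standard paths of that paper and its Lemma 3.6, which goes back to \cite{HO}. For a different characterisation, through actions on topological spaces, see \cite{Sun}.

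\subsection*{Outline}
All implications pass through \emph{height functions}. In Section \ref{sec:axial} we extract one from an axial pair, sharpen it, and use it to build the quasi-tree. This proves $(2)\Rightarrow(1)$. In Section \ref{sec:lox} we extract one from a generalised loxodromic, and show that its level sets give the fundamental domains in (3) and (4). That section quotes two standard facts on closest-point projections and, for (4), the convergence theorem of \cite{MT}. Throughout, $G$ is finitely generated and not virtually cyclic.

\section{Axial elements act loxodromically on quasi-trees}\label{sec:axial}

\subsection{Heuristics}
Suppose that $G$ is free and $g$ is a basis element. Let $f(x)$ be the exponent of the initial power of $g$ in the reduced word $x$. Then $f$ records where $x$ projects to the axis of $g$, and it is constant on the \emph{shadow} of any other translate of the axis, that is, on everything lying behind that translate. An axial pair yields a function that behaves like this up to bounded error. Overlapping shadows are still almost nested, and this lets us remove the error. After that, one can count almost as in a tree.

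\subsection{Height functions}
Let $g$ have infinite order, and let $T\leq G$ contain $\cyc$ with finite index. Then $T$ maps onto $\Z$ or the infinite dihedral group with finite kernel. So we may fix a proper isometric action of $T$ on $\R$ in which $g\cdot s=s+1$. The letters $U,V$ denote left cosets of $T$, which we simply call cosets.

Given a $T$-equivariant map $f\colon G\to\R$ with $f(1)=0$, put
\[
f_u(x)=f(u^{-1}x),\qquad d_U(x,y)=|f_u(x)-f_u(y)|\quad (u\in U).
\]
The pseudometric $d_U$ does not depend on the choice of $u\in U$. We have $d_{hU}(hx,hy)=d_U(x,y)$, $f_u(u)=0$ and $f_{ug^n}=f_u-n$. We write $\diam_U$ for diameter with respect to $d_U$, and $x\equiv_U y$ if $d_U(x,y)=0$. Consider the following conditions, where $\theta>0$ is a constant.
\begin{enumerate}[(H1)]
\item For each $h\in G$ we have $\sup_{x\in G}|f(xh)-f(x)|<\infty$.
\item For all $U\neq V$ one can write $G=P\cup Q$, where $P\cap U=Q\cap V=\emptyset$, $\diam_U P\leq\theta$ and $\diam_V Q\leq\theta$.
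\item Let $U\neq V$, $u\in U$ and $v\in V$. If $x\in V$ or $d_V(x,u)>\theta$, then $x\equiv_U v$.
\end{enumerate}
We call $f$ a \emph{coarse height function} for $g$ if it satisfies (H1) and (H2), and a \emph{sharp height function} if it satisfies (H1) and (H3), for some $T$ and $\theta$.

\begin{lemma}\label{lem:axial}
If $g$ is axial for some $G$-set, then it has a coarse height function.
\end{lemma}

\begin{proof}
Let $(g,D)$ be an axial pair for $X$. The set $T$ of tame elements contains $\cyc$ and is closed under products. Let $F$ be the finite set in Axiom 1. If $t\in T$ and $tg^iD$ meets $g^jD$, then $t\in g^jFg^{-i}$. Hence $T=\cyc F$, and for any two bounded sets only finitely many $t\in T$ make the first meet the second. As $G$ is not virtually cyclic, wild elements exist. So $X$ is unbounded and $g$ has infinite order.

Put $B=B_1$. If $w$ is wild, then some $wg^iD$ is unbounded, and Axiom 2 gives
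\begin{equation}\label{eq:cover}
X=wg^iB\cup g^nB\quad\text{for some }n.
\end{equation}
Then $w^{-1}g^nB$ has bounded complement, so $w^{-1}$ is wild. Thus $T$ is a subgroup, and it contains $\cyc$ with finite index.

In each right coset of $T$ other than $T$, choose a representative $r$ with $r^{-1}D$ unbounded. By Axiom 2, $r^{-1}B$ has bounded complement. Represent $T$ by $r=1$, and define $f(tr)=t\cdot 0$ for $t\in T$. We claim:
\begin{equation}\label{eq:obs}
\text{for each bounded $B'$, $f$ is bounded on }\{x : x^{-1}B'\text{ is unbounded}\}.
\end{equation}
Indeed, if $x=tr$ lies in this set, then $r\neq1$ and $r^{-1}t^{-1}B'$ meets $r^{-1}B$. So $tB$ meets $B'$, which leaves finitely many possibilities for $t$.

For (H1), equivariance reduces us to bounding $|f(rh)|$ over the representatives $r$. For all but at most two of them, neither $r$ nor $rh$ lies in $T$. Then $w=(rh)^{-1}$ is wild and $hwD=r^{-1}D$ is unbounded. By Axiom 2, $(rh)^{-1}B_h$ is unbounded, and \eqref{eq:obs} applies.

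For (H2), let $U\neq V$. Translating \eqref{eq:cover} gives $u\in U$ and $v\in V$ with $X=uB\cup vB$. Let $P$ be the set of $x$ with $x^{-1}uB$ unbounded, and $Q$ the set of $x$ with $x^{-1}vB$ unbounded. These sets cover $G$, and they miss $U$ and $V$ respectively. By \eqref{eq:obs}, $|f_u|$ on $P$ and $|f_v|$ on $Q$ are bounded by a constant independent of $U,V$.
\end{proof}

The next lemma removes the error terms.

\begin{lemma}\label{lem:sharp}
If $g$ has a coarse height function, then it has a sharp one.
\end{lemma}

\begin{proof}
Let $f$ satisfy (H1) and (H2). For $V\neq T$, define the \emph{shadow} of $V$ and its enlargement by
\[
S_V=V\cup\{x : d_V(x,T)>2\theta\},\qquad S_V^+=V\cup\{x : d_V(x,T)>\theta\},
\]
where $d_V(x,T)=\inf_{t\in T}d_V(x,t)$. Let $U\neq V$, take $G=P\cup Q$ as in (H2), and suppose that $1\in Q$. Then $S_V^+$ misses $Q$, so it lies in $P$. Therefore
\begin{equation}\label{eq:small}
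S_V^+\cap U=\emptyset\qquad\text{and}\qquad \diam_U S_V^+\leq\theta.
\end{equation}
If $U=T$, the assumption $1\in Q$ is automatic. If $U\neq T$, it holds after possibly exchanging $U$ and $V$, and then \eqref{eq:small} shows that $S_V^+\subseteq S_U^+$ as soon as $S_V^+$ meets $S_U$. So, for any two cosets $U,V$ other than $T$,
\begin{equation}\label{eq:nest}
\text{if $S_U^+$ meets $S_V$ and $S_V^+$ meets $S_U$, then one of $S_U^+,S_V^+$ contains the other.}
\end{equation}

We claim that if $S_1,\dots,S_n$ are shadows and each meets the next, then their union lies in a single $S_k^+$, with $1\leq k\leq n$. This is clear for $n=1$. For $n>1$, induction gives first $k<n$ and then $l>k$ such that
\[
S_1\cup\dots\cup S_{n-1}\subseteq S_k^+,\qquad S_{k+1}\cup\dots\cup S_n\subseteq S_l^+.
\]
Now $S_k^+$ contains $S_{l-1}$, so it meets $S_l$. Likewise $S_l^+$ contains $S_{k+1}$, so it meets $S_k$. By \eqref{eq:nest}, one of $S_k^+,S_l^+$ contains the other, and hence contains the whole union.

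Consider the equivalence relation on $G$ generated by lying in a common shadow. It is $T$-invariant, since $tS_V=S_{tV}$. By the claim and \eqref{eq:small} for $U=T$, the class of $1$ is $\{1\}$, and every class has $d_T$-diameter at most $\theta$. Let $f'(x)$ be the midpoint of the infimum and the supremum of $f$ on the class of $x$. Then $f'$ is $T$-equivariant, $f'(1)=0$ and $|f'-f|\leq\theta/2$. In particular $f'$ satisfies (H1), and its pseudometrics $d'_V$ differ from the $d_V$ by at most $\theta$.

We check (H3) for $f'$ with constant $4\theta$. By invariance we may take $u=1$. If $d'_V(x,1)>4\theta$, then $d_V(x,1)>3\theta$. Since $\diam_V T\leq\theta$ by (H2), it follows that $x\in S_V$. The same holds if $x\in V$. In both cases $x$ and $v$ lie in a common shadow, so $f'(x)=f'(v)$.
\end{proof}

\subsection{The quasi-tree}\label{sec:graph}
Fix a sharp height function $f$. For $U\neq V$, all points of $V$ are $\equiv_U$-equivalent. We may therefore treat $V$ as a single point for $d_U$, and (H3) becomes
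\begin{equation}\label{eq:sharp}
d_V(x,U)>\theta\quad\Longrightarrow\quad x\equiv_U V.
\end{equation}
Choose an integer $K\geq2\theta$ that bounds the supremum in (H1) for all $h$ in a finite generating set, and put
\[
\Y(x,y)=\{U : d_U(x,y)>K\}.
\]
Let $\Gamma$ be the graph with vertex set $G$ in which distinct $x,y$ are adjacent when $\Y(x,y)=\emptyset$. The group $G$ acts on $\Gamma$ by left multiplication, and $\Gamma$ is connected by the choice of $K$. Its metric $d$ satisfies $d_U\leq Kd$ for all $U$.

\begin{lemma}\label{lem:four}
Let $x,y\in G$.
\begin{enumerate}[\upshape(a)]
\item If $U\in\Y(x,y)$ and $V\neq U$, then $U\equiv_V x$ or $U\equiv_V y$.
\item If $z,z'$ are adjacent, then $z\equiv_U z'$ for all but at most four $U\in\Y(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One of $d_U(x,V)$, $d_U(y,V)$ exceeds $\theta$, so \eqref{eq:sharp} applies.

(b) Call $U\in\Y(x,y)$ \emph{bad} for $z$ if $z\not\equiv_U x$ and $z\not\equiv_U y$. Any two distinct $U,V\in\Y(x,y)$ can be named so that $U\equiv_V x$. Indeed, otherwise $U\equiv_V y$ by (a), so $d_V(x,U)>\theta$ and $V\equiv_U x$. With these names, if $d_V(z,x)>\theta$, then $z\equiv_U V$ by \eqref{eq:sharp}, and $U$ is not bad by (a).

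So at most one bad coset $V$ has $d_V(z,x)>\theta$, and symmetrically at most one has $d_V(z,y)>\theta$. As $K\geq2\theta$, at most two cosets are bad for $z$. The same holds for $z'$. For every other $U\in\Y(x,y)$, the number $d_U(z,z')$ is either $0$ or $d_U(x,y)$. The second value exceeds $K$, so it cannot occur.
\end{proof}

The role of a geodesic from $x$ to $y$ will be played by the set
\[
I(x,y)=\{u\in G : uT\in\Y(x,y)\text{ and }f_u(x)f_u(y)\leq0\}.
\]
Note that $I(x,y)=I(y,x)$ and $hI(x,y)=I(hx,hy)$. We say that $u\in G$ \emph{detects} an oriented edge $(z,z')$ of $\Gamma$ if $f_u(z)\neq f_u(z')$ and $|f_u(z)|\leq2K$. Put $M=4(4K+1)[T:\cyc]$ and $C=M+1$.

\begin{lemma}\label{lem:detect}
Let $x,y\in G$.
\begin{enumerate}[\upshape(a)]
\item Each $u\in I(x,y)$ detects an edge of every path from $x$ to $y$.
\item Each oriented edge is detected by at most $M$ elements of $I(x,y)$.
\item Some path from $x$ to $y$ has all its vertices in $I(x,y)\cup\{x,y\}$. In particular, $d(x,y)\leq|I(x,y)|+1$.
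\item If $u\in G$ detects $(z,z')$, then $d(u,z)\leq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sign of $f_u$, as an element of $\{-,0,+\}$, differs at $x$ and $y$. So it changes along some edge $(z,z')$ of the path, and then $|f_u(z)|\leq K$.

(b) By Lemma \ref{lem:four}(b), the elements of $I(x,y)$ detecting $(z,z')$ lie in at most four cosets of $T$. Each left coset of $\cyc$ contains at most $4K+1$ elements $u$ with $|f_u(z)|\leq2K$.

(c) By (a) and (b), $I(x,y)$ is finite, and we induct on its size. If $\Y(x,y)=\emptyset$, then $d(x,y)\leq1$. Otherwise pick $U=uT\in\Y(x,y)$. The elements $ug^n$, for the integers $n$ between $f_u(x)$ and $f_u(y)$ inclusive, lie in $I(x,y)$. They form a path from a vertex $a$ with $d_U(x,a)\leq1$ to a vertex $b$ with $d_U(b,y)\leq1$. If $V\in\Y(x,a)$, then $V\neq U$ and $a\not\equiv_V x$, so $a\equiv_V y$ by Lemma \ref{lem:four}(a). Hence $I(x,a)\subseteq I(x,y)\setminus\{a\}$, and likewise $I(b,y)\subseteq I(x,y)\setminus\{b\}$. Apply the inductive hypothesis to both pairs and concatenate.

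(d) By (b) and (c), it suffices to show that every $v\in I(z,u)$ detects $(z,z')$. Put $U=uT$ and $V=vT$. Since $|f_v(z)|\leq d_V(z,u)$, we only need $z\not\equiv_V z'$ and $d_V(z,u)\leq2K$. If $V=U$, this is the hypothesis. If $V\neq U$, then $d_V(z,u)>K$ gives $z\equiv_U V$, and so $z'\not\equiv_U V$. By \eqref{eq:sharp}, $d_V(z',u)\leq\theta$. Hence $z\not\equiv_V z'$ and $d_V(z,u)\leq K+\theta\leq 2K$.
\end{proof}

\begin{theorem}\label{thm:graph}
The graph $\Gamma$ is hyperbolic, $G$ acts on it acylindrically, and $g$ is loxodromic.
\end{theorem}

\begin{proof}
The element $g$ is loxodromic because $|n|=d_T(1,g^n)\leq Kd(1,g^n)$.

Let $\gamma$ be a geodesic between vertices $x$ and $y$, and let $z$ be a vertex of $\gamma$. The path in Lemma \ref{lem:detect}(c) has a vertex $u$ with $d(x,u)=d(x,z)$. By parts (a) and (d) of that lemma, every path from $x$ to $y$ has a vertex within $C$ of $u$. Applying this to $\gamma$ gives $d(u,z)\leq2C$. So every path from $x$ to $y$ passes within $3C$ of $z$, and geodesic triangles are uniformly thin. (By Manning's bottleneck criterion \cite{Ma}, $\Gamma$ is even a quasi-tree.)

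For acylindricity, first let $x'$ be adjacent to $x$, and let $u\in I(x,y)$. If $f_u(x)=f_u(x')$ or $|f_u(x)|>2K$, then $u\in I(x',y)$. So every element of $I(x,y)\setminus I(x',y)$ detects $(x,x')$, and there are at most $M$ such elements. Thus moving an endpoint along one edge removes at most $M$ elements from $I(x,y)$.

Now fix an integer $R\geq1$ and suppose that $d(x,y)\geq2RM+2$. By Lemma \ref{lem:detect}(c), we can choose $A\subseteq I(x,y)$ of size $2RM+1$. Let $h\in G$ move both $x$ and $y$ by at most $R$. By the previous paragraph, some $u\in A$ lies in $I(h^{-1}x,h^{-1}y)$, that is, $hu\in I(x,y)$. Then $hu$ detects an edge $(z,z')$ of $\gamma$, and
\[
|d(x,z)-d(x,u)|\leq C+|d(x,hu)-d(x,u)|\leq C+R.
\]
Given $u$, this leaves at most $2C+2R+1$ choices for the edge, and then at most $M$ choices for $hu$. The pair $(u,hu)$ determines $h$. So there are at most $(2RM+1)(2C+2R+1)M$ such elements $h$.
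\end{proof}

\section{Generalised loxodromics give axial pairs}\label{sec:lox}

For the converse we again start by producing a height function.

\begin{lemma}\label{lem:lox}
A generalised loxodromic element $g$ has a coarse height function.
\end{lemma}

\begin{proof}
Let $g$ be loxodromic for an acylindrical action on a hyperbolic space $(Z,d_Z)$, and let $o\in Z$. We use two standard facts.
\begin{enumerate}[(i)]
\item There is a subgroup $T$ containing $\cyc$ with finite index, such that the closest-point projections to $To$ of the sets $Vo$, for $V\neq T$, have uniformly bounded diameter \cite[Corollary 4.4]{Si}.
\item As $To$ is quasiconvex, there is $c\geq0$ such that, if $a',b'$ are closest points of $To$ to $a,b\in Z$, then
\[
d_Z(a',b')\leq c+\max\{0,\ d_Z(a,b)-d_Z(a,a')\}
\]
\cite[Chapitre 10, Proposition 2.1]{CDP}.
\end{enumerate}
Since $g$ is loxodromic, a bound on $d_Z(to,t'o)$, for $t,t'\in T$, leaves finitely many possibilities for $t^{-1}t'$. It therefore gives a bound on $|t\cdot0-t'\cdot0|$. For the same reason, each right coset of $T$ has a representative $r$ minimising $d_Z(o,ro)$. We take $r=1$ for $T$ itself. Define $f(tr)=t\cdot0$, and note that $to$ is a closest point of $To$ to $tro$.

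Condition (H1) follows from (ii), because $d_Z(xo,xho)$ does not depend on $x$. For (H2), put
\[
P=\{x\notin U : d_Z(xo,Vo)\leq d_Z(xo,Uo)\},
\]
and define $Q$ symmetrically, so that $G=P\cup Q$. By symmetry and invariance, it suffices to bound $\diam_U P$ when $U=T$. Given $x\in P$, apply (ii) with $a=xo$ and with $b$ a closest point of $Vo$ to $a$. It shows that every projection of $xo$ to $To$ lies within $c$ of the projection of $Vo$. Now (i) gives a uniform bound.
\end{proof}

For the next two lemmas, fix a sharp height function $f$ for $g$.

\begin{lemma}\label{lem:criterion}
Let $X$ be a non-empty $G$-set. Let $p\colon X\to\R$ be a $T$-equivariant map such that, for all $w\notin T$ and $\xi\in X$,
\begin{equation}\label{eq:cross}
|p(\xi)-f(w^{-1})|\leq\theta\qquad\text{or}\qquad p(w\xi)=f(w).
\end{equation}
Then $(g,D)$ is an axial pair, where $D=p^{-1}[0,1)$.
\end{lemma}

\begin{proof}
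Since $p(g\xi)=p(\xi)+1$, the set $D$ is a fundamental domain, and the bounded sets are those on which $p$ is bounded. So the elements of $T$ are tame. By \eqref{eq:cross}, each $w\notin T$ maps the complement of some bounded set into a bounded set. As $X$ is unbounded, $w$ is wild. Axiom 1 now follows from the properness of the action of $T$ on $\R$.

Given $h$, let $L$ be the supremum in (H1), and put $B_h=\{\xi : |p(\xi)|\leq2\theta+1+L\}$. Suppose that $w$ is wild and $hwD$ is unbounded. Then $hw\notin T$, and some $\xi\in D$ has $p(hw\xi)\neq f(hw)$. By \eqref{eq:cross}, $|f(w^{-1}h^{-1})|\leq\theta+1$, and hence $|f(w^{-1})|\leq\theta+1+L$. Using \eqref{eq:cross} again, $p$ is constant, with value $f(w)$, on $w(X\setminus B_h)$. So $X=wB_h\cup g^nB_h$ for $n=\lfloor f(w)\rfloor$.
\end{proof}

For the boundary we use \cite[Theorem 1.1]{MT}, in the following form. Let a countable group act on a separable geodesic hyperbolic space, and contain two loxodromics with disjoint pairs of fixed points at infinity. Then, for any admissible measure, the orbit of a basepoint under the random walk converges almost surely to a point of the Gromov boundary, and the law of the limit has no atoms.

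\begin{lemma}\label{lem:walk}
Let $(x_n)$ be the random walk driven by an admissible measure on $G$. Almost surely, $f(hx_n)$ is eventually constant for every $h\in G$.
\end{lemma}

\begin{proof}
We work in the countable hyperbolic graph $\Gamma$ of Section \ref{sec:graph}. Let $g^\pm\in\partial\Gamma$ be the fixed points of $g$, and pick $w\notin T$. The function $f$ is Lipschitz on $\Gamma$ and constant on $w\cyc$, while $f(g^n)=n$. So $g$ and $wgw^{-1}$ have disjoint pairs of fixed points. By the theorem just quoted, $x_n$ almost surely converges to a point $\eta\in\partial\Gamma$ outside the countable set $G\cdot\{g^+,g^-\}$.

Geodesics from $hx_n$ to $hx_{n+1}$ then converge to $h\eta\neq g^\pm$. So for large $n$ they avoid the closed $C$-neighbourhood of $\cyc$. On the other hand, an edge $(z,z')$ with $f(z)\neq f(z')$ is detected by $g^{\lfloor f(z)\rfloor}$, so $z$ lies in that neighbourhood by Lemma \ref{lem:detect}(d). Hence $f(hx_n)=f(hx_{n+1})$ for large $n$.
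\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of (3) and (4) implies (2). By Lemmas \ref{lem:axial} and \ref{lem:sharp} and Theorem \ref{thm:graph}, (2) implies (1).

Assume (1). By Lemmas \ref{lem:lox} and \ref{lem:sharp}, $g$ has a sharp height function $f$. For $X=G$ and $p=f$, condition \eqref{eq:cross} is (H3) with $u=w^{-1}$ and $v=1$. So Lemma \ref{lem:criterion} gives (3).

Finally, take any admissible measure, and let $(\mathcal B,\nu)$ be its Furstenberg--Poisson boundary. By Lemma \ref{lem:walk}, $\lim_n f(x_n)$ is defined almost surely, whatever the starting point of the walk. It is a measurable and shift-invariant function of the sample path, so it descends to a measurable function $p$ on $\mathcal B$. If $\xi$ is the boundary point of $(x_n)$, then almost surely $p(h\xi)=\lim_n f(hx_n)$ for all $h\in G$. Thus $p$ inherits $T$-equivariance and \eqref{eq:cross} from $f$, almost everywhere. Since $G$ is countable and $\nu$ is quasi-invariant, both properties hold everywhere on some $G$-invariant conull measurable set $X\subseteq\mathcal B$. Lemma \ref{lem:criterion} gives (4), with the measurable fundamental domain $X\cap p^{-1}[0,1)$.
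\end{proof}

\begin{thebibliography}{BBFS}

\bibitem[BS]{BS} U.~Bader and A.~Sisto, \emph{Characterising acylindrical hyperbolicity via permutation actions}, arXiv:2207.02828 (2022).

\bibitem[Be]{Be} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem[BBF]{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem[BBFS]{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. \textbf{65} (2019), 1--32.

\bibitem[CDP]{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[HO]{HO} M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013), 2635--2665.

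\bibitem[MT]{MT} J.~Maher and G.~Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018), 187--239.

\bibitem[Ma]{Ma} J.~F.~Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9} (2005), 1147--1185.

\bibitem[Os]{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem[Si]{Si} A.~Sisto, \emph{Contracting elements and random walks}, J. Reine Angew. Math. \textbf{742} (2018), 79--114.

\bibitem[Su]{Sun} B.~Sun, \emph{A dynamical characterization of acylindrically hyperbolic groups}, Algebr. Geom. Topol. \textbf{19} (2019), 1711--1745.

\end{thebibliography}

\end{document}
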